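\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{{\mathcal H}^{N-1}}
\newcommand{\z}{{\bf z}}
\newcommand{\n}{{\bf n}}
\newcommand{\e}{\epsilon}
\newcommand{\pO}{{\partial\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sg}{sign}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\newenvironment{pf}[1][Proof]{\noindent{\sc #1}.\enspace}{\rule{2mm}{2mm}\medskip}
\newcommand{\step}[2]{\par\medskip\textbf{STEP #1: #2.}\par\smallskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity and extinction for the 1-Laplacian]{Regularity and extinction profiles for the 1-Laplacian with dynamical boundary conditions}
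\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a regularity theory for the elliptic $1$-Laplacian equation with a dynamical boundary condition. On every $C^1$ domain, in every dimension and with no curvature condition, continuous data yield continuous solutions on the boundary; this can fail on Lipschitz domains. On smooth domains the flow creates neither jumps nor Cantor part and, in the presence of absorption, it preserves Lipschitz continuity. We also construct a bounded datum on the unit circle whose extinction profile is not unique.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the regularity and the long term behaviour of the solutions to
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\displaystyle \lambda u-\Div\Big(\frac{Du}{|Du|}\Big)=0 & \mbox{ in } (0,+\infty)\times\Omega\,,\\[4mm]
\displaystyle \omega_t+\Big[\frac{Du}{|Du|},\nu\Big]=g & \mbox{ on } (0,+\infty)\times\pO\,,\\[4mm]
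u=\omega & \mbox{ on } (0,+\infty)\times\pO\,,\\[2mm]
\omega(0)=\omega_0 & \mbox{ on } \pO\,.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $N\ge2$, $\nu$ is its outer normal and $\lambda\ge0$. As usual for this operator, $u=\omega$ is meant in a relaxed sense.

Latorre and Segura de Le\'on \cite{LS} introduced \eqref{P} and proved that it is well posed in $L^2(\pO)$ when $\lambda>0$. Hauer and Maz\'on \cite{HM} treated $\lambda=0$ in all the spaces $L^q(\pO)$; the generator is then the Dirichlet-to-Neumann operator of the least gradient problem. Both theories live in Lebesgue spaces, and we know of no result on the regularity of $\omega$ in the space variable.

For the $p$-Laplacian with $p>1$, continuity comes from elliptic regularity and a smoothing effect \cite{Ha}. Nothing of the kind exists for $p=1$: since $|\omega_t-g|\le1$, the jumps of the datum survive for a while. The question is whether the flow creates new singularities, and there are reasons to expect that it does. If $\lambda=0$ and $\Omega$ is not mean convex, then $u$ may be discontinuous, non-unique and detached from $\omega$ even when $\omega$ is smooth (see \cite{SWZ,MRS1} for this Dirichlet problem). Moreover, the velocity is the cosine of the contact angle of an area minimizing hypersurface, which may be singular and need not depend continuously on its boundary.

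Our first two theorems show that none of this affects $\omega$. We write
\[
M(t)=\|\omega_0\|_\infty+\int_0^t\|g(s)\|_\infty\,ds\,.
\]

\begin{Theorem}\label{T1}
Let $\pO$ be of class $C^1$ and $\lambda\ge0$. If $\omega_0\in C(\pO)$ and $g\in L^1_{loc}([0,+\infty[\,;C(\pO))$, then the solution to \eqref{P} satisfies $\omega\in C([0,+\infty[\,\times\pO)$.
\end{Theorem}

The result is false for Lipschitz domains, however small their Lipschitz constant (Remark \ref{corner}). It also shows that the condition $u=\omega$, which had to be relaxed in \cite{LS}, holds at every boundary point when the mean curvature of $\pO$ exceeds $\lambda M(t)$ (Corollary \ref{attain}).

\begin{Theorem}\label{T2}
Let $\pO$ be smooth, $\lambda\ge0$ and $t>0$, and assume $M(t)<\infty$. There is a constant $C$, depending only on $\Omega$ and on an upper bound for $\lambda M(t)$, with the following properties.
\begin{itemize}
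\item[$(i)$] If $\omega_0\in BV(\pO)$ and $\int_0^t|Dg(s)|(\pO)\,ds<\infty$, then
\[
|D\omega(t)|(\pO)\le|D\omega_0|(\pO)+\int_0^t|Dg(s)|(\pO)\,ds+Ct\,,
\]
and the singular parts satisfy, as measures on $\pO$,
\begin{equation}\label{sing}
|D^s\omega(t)|\le|D^s\omega_0|+\int_0^t|D^sg(s)|\,ds\,.
\end{equation}
\item[$(ii)$] If $\lambda>0$, $1<m\le\infty$, $\omega_0\in W^{1,m}(\pO)$ and $\int_0^t\|\nabla g(s)\|_m\,ds<\infty$, then $\omega(t)\in W^{1,m}(\pO)$ and
\[
\big\|(|\nabla\omega(t)|-C/\lambda)^+\big\|_m\le\big\|(|\nabla\omega_0|-C/\lambda)^+\big\|_m+\int_0^t\|\nabla g(s)\|_m\,ds\,.
\]
\end{itemize}
\end{Theorem}

In particular, when $g=0$, neither the jump part nor the Cantor part of $D\omega$ can increase. If in addition $\lambda>0$, Lipschitz data give solutions which are Lipschitz uniformly in time.

Our last result concerns the long term behaviour. When a solution of a one-homogeneous gradient flow vanishes at a time $T$, the limits of $\omega(t)/(T-t)$ along sequences $t\to T$ are called extinction profiles. Their existence was proved in \cite{ACDM} for the total variation flow and in \cite{BBCN,BB} for abstract flows. For the total variation flow on the line, Bonforte and Figalli \cite{BF} showed that the profile does not depend on the sequence. For \eqref{P} it does, already on the circle.

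\begin{Theorem}\label{T3}
Let $\Omega$ be the unit disc, $\lambda=0$ and $g=0$. There exists $\omega_0\in L^\infty(\pO)$ whose solution vanishes at a finite time $T$, and there exist times $t_k\uparrow T$, such that $\omega(t_k)/(T-t_k)$ converges in $L^2(\pO)$ to two different limits along the even and the odd indices.
\end{Theorem}

The models for Theorems \ref{T1} and \ref{T2} are the results on total variation denoising of Caselles, Chambolle and Novaga \cite{CCN1,CCN2}, Mercier \cite{Me}, Porretta \cite{Po}, and {\L}asica and Rybka \cite{LR}. We take from \cite{CCN2,Me} the idea of separating level sets by a strict maximum principle, and from \cite{LR} that of controlling the singular part through convex functions of the gradient. In those papers the fidelity term acts in the interior, so that different level sets have different mean curvatures. Here it acts on the boundary, and for $\lambda=0$ different level sets may share whole pieces of hypersurface. We separate them by their contact angles.

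Theorem \ref{T2} rests on a Bernstein type inequality, in the tradition of the gradient bounds for capillary surfaces \cite{SS,Ge,Ko}. It has to be uniform as the contact angle tends to $0$ or $\pi$, and its constants have to survive the iteration of resolvents. Theorem \ref{T3} is proved by an explicit construction which exploits the detachment of $\omega$ from $u$ on fat Cantor sets, a phenomenon found in \cite{ST}.

We leave open whether Theorem \ref{T2}$(ii)$ has an analogue for Lipschitz data when $\lambda=0$, and whether the extinction profile is unique for continuous or $BV$ data.

Section 2 collects the tools. Sections 3, 4 and 5 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

\section{Preliminaries}

The boundary of $\Omega$ is always at least Lipschitz. Integrals on $\pO$ are taken with respect to $\h$, and a function of $BV(\Omega)$ is denoted in the same way as its trace. The trace of a set $E$, that is, the set where the trace of $\chi_E$ equals $1$, is $\tr E$. We put $T_1(s)=\max\{-1,\min\{s,1\}\}$.

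\subsection{Functions of bounded variation}
If $\pO$ is smooth and $v\in BV(\pO)$, we write $Dv=\nabla v\,\h+D^sv$. Given a smooth function $\zeta$ and $k>0$, set
\[
j_k(s)=s-k\log\Big(1+\frac sk\Big)\,,\qquad
V_k(v)=\int_\pO\zeta^2j_k(|\nabla v|)+\int_\pO\zeta^2\,d|D^sv|\,.
\]
The functional $V_k$ is convex and $L^1$-lower semicontinuous on $BV(\pO)$. Every bounded $v\in BV(\pO)$ is the $L^1$ limit of smooth functions $v_n$ with $\|v_n\|_\infty\le\|v\|_\infty$ and $V_k(v_n)\to V_k(v)$, and the same is true for the total variation. These facts follow by mollification from Reshetnyak's theorems \cite{AFP}. Since $j_k(|p|)$ is convex and one-homogeneous in $(k,p)$,
\begin{equation}\label{subadd}
V_{k+\tau k'}(v+\tau v')\le V_k(v)+\tau V_{k'}(v')\qquad(\tau>0)\,.
\end{equation}
Finally, $V_k(v)\downarrow\int_\pO\zeta^2d|D^sv|$ as $k\to\infty$.

\subsection{Mild solutions}
For $\omega\in L^2(\pO)$ define
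\[
\Phi(\omega)=\min_{u\in BV(\Omega)}\mathcal E(u,\omega)\,,\qquad
\mathcal E(u,\omega)=\int_\Omega|Du|+\frac\lambda2\int_\Omega u^2+\int_\pO|u-\omega|\,.
\]
If $\omega$ is bounded, truncation gives a bounded minimizer. The functional $\Phi$ is convex and $1$-Lipschitz for the $L^1$ norm, so its subgradients are bounded by $1$.

Let $\|\z\|_\infty\le1$, $\Div\z=\lambda u\in L^2(\Omega)$ and $v=[\z,\nu]$. Green's formula \cite{An} gives
\begin{equation}\label{dual}
\Phi(\omega')\ge\int_\pO v\,\omega'-\frac\lambda2\int_\Omega u^2\qquad\hbox{for all }\omega'\in L^2(\pO)\,,
\end{equation}
with equality at $\omega'=\omega$ if $(\z,Du)=|Du|$ and $v\in\sg(\omega-u)$. Hence the operators of \cite{LS,HM} are contained in $\partial\Phi$. Being maximal monotone, they coincide with it. Accordingly, \emph{the solution to \eqref{P}} is the unique mild solution to
\[
\omega_t+\partial\Phi(\omega)\ni g\,,\qquad\omega(0)=\omega_0\,,
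\]
and $u(t)$ is any minimizer of $\mathcal E(\cdot,\omega(t))$.

Recall that, for an $m$-accretive operator with dense domain in a Banach space, all data with locally integrable $g$ have a unique mild solution. It is continuous in time and it is the limit of the implicit Euler scheme \cite{Ba}. Thus, writing $J_\tau=(I+\tau\partial\Phi)^{-1}$, the function $\omega(t)$ is the limit in $L^2(\pO)$ of $\omega^n$ as $n\to\infty$, where $\tau=t/n$, $\omega^0=\omega_0$ and
\begin{equation}\label{euler}
\omega^i=J_\tau(\omega^{i-1}+\tau g^i)\,,\qquad g^i=\frac1\tau\int_{(i-1)\tau}^{i\tau}g(s)\,ds\,.
\end{equation}

\subsection{Associated Robin problem}
The resolvent is given by the Robin problem of \cite{MRS2}. We need three of its properties.

\begin{Lemma}\label{res}
Let $f,f'\in L^\infty(\pO)$, $\omega=J_\tau f$ and $\omega'=J_\tau f'$, and let $u$ minimize $\mathcal E(\cdot,\omega)$.
\begin{itemize}
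\item[$(i)$] $\|\omega-\omega'\|_\infty\le\|f-f'\|_\infty$. In particular, $\|\omega\|_\infty\le\|f\|_\infty$.
\item[$(ii)$] $\omega=f-\tau T_1((f-u)/\tau)$. That is, $\omega$ is the projection of $u$ onto $[f-\tau,f+\tau]$.
\item[$(iii)$] For almost every $s$, the set $E_s=\{u>s\}$ has trace $\{u|_\pO>s\}$ and minimizes
\[
\Per(E;\Omega)+\lambda s|E|-\int_{\tr E}T_1\Big(\frac{f-s}\tau\Big)\qquad\hbox{among all }E\subset\Omega\,.
\]
\end{itemize}
\end{Lemma}

\begin{pf}
$(i)$ Let $c=\|f-f'\|_\infty$, let $u'$ minimize $\mathcal E(\cdot,\omega')$, and put $h=(\omega-\omega'-c)^+$, $w=(u-u'-c)^+$. Testing with $u-w$ and $u'+w$, and using the submodularity of each term of $\mathcal E$, we get $\Phi(\omega-h)+\Phi(\omega'+h)\le\Phi(\omega)+\Phi(\omega')$. The subgradient inequalities at $\omega$ and $\omega'$ then give
\[
0\le\int_\pO\big((f-\omega)-(f'-\omega')\big)h\le-\int_\pO h^2\,.
\]
So $\omega\le\omega'+c$, and the other inequality is symmetric.

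$(ii)$ The pair $(u,\omega)$ minimizes $\mathcal E(u,\omega)+\frac1{2\tau}\int_\pO(\omega-f)^2$. Minimizing pointwise in $\omega$ gives $(ii)$. It also shows that $u$ minimizes
\[
\int_\Omega|Du|+\frac\lambda2\int_\Omega u^2+\tau\int_\pO\Gamma\Big(\frac{f-u}\tau\Big)\,,\qquad\Gamma'=T_1\,.
\]

$(iii)$ The statement on traces is standard. Compare $u$ with $u-\min\{(u-s)^+,\delta\}+\delta\chi_E$, use the coarea formula, divide by $\delta$ and let $\delta\to0$. This gives
\[
\Per(E_s;\Omega)\le\Per(E;\Omega)+\lambda\int_\Omega u(\chi_E-\chi_{E_s})-\int_\pO T_1\Big(\frac{f-u}\tau\Big)(\chi_E-\chi_{E_s})\,.
\]
Since $(u-s)(\chi_E-\chi_{E_s})\le0$, the right-hand side does not decrease when $u$ is replaced by $s$ in both integrands.
\end{pf}

\subsection{Capillary minimizers}
Let $\HH=\{x_N>0\}$ and $|\beta|<1$. A set $F\subset\HH$ of locally finite perimeter is a \emph{$\beta$-minimizer} if, for every ball $B$, it minimizes
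\[
\mathcal A_\beta(F;B)=\Per(F;B\cap\HH)-\beta\,\h(B\cap\tr F)
\]
under perturbations compactly contained in $B$. Then $\HH\setminus F$ is a $(-\beta)$-minimizer. We denote by $\spt F$ the support of $\chi_F$. The following facts are known.
\begin{itemize}
\item[(C1)] If $y\in\partial\HH\cap\spt F$, then $|F\cap B_r(y)|\ge c(N,\beta)r^N$ for all $r>0$.
\item[(C2)] Every sequence of blow-ups of $F$ at $y\in\partial\HH$ has a subsequence converging in $L^1_{loc}$ to a $\beta$-minimizer which is a cone. If $F$ is a cone and $y\ne0$, this limit is the product of $\R y$ and a $\beta$-minimizing cone in dimension $N-1$.
\item[(C3)] If two nested sets minimize perimeter in an open set and their boundaries meet at a point of it, then these boundaries agree near that point.
\end{itemize}
Facts (C1) and (C2) follow from the density and compactness theorems of \cite{DM} and the monotonicity formula of \cite{KT}; see also \cite{CEL}. Fact (C3) is Simon's strict maximum principle \cite{Si}, in the form used in \cite{SWZ}.

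\section{Continuity of solutions}

\subsection{Separation of capillary minimizers}
Minimizers with different contact angles cannot touch on the wall, even at singular points.

\begin{Proposition}\label{sep}
Let $N\ge2$ and $-1<\beta_2<\beta_1<1$. If $F_i$ is a $\beta_i$-minimizer for $i=1,2$ and $F_2\subset F_1$, then the set
\[
Z=\spt F_2\cap\spt(\HH\setminus F_1)
\]
does not meet $\partial\HH$.
\end{Proposition}

\begin{pf}
Take a counterexample with $N$ minimal and $0\in Z$. By (C1) and (C2) we may assume that both sets are cones. Neither is $\emptyset$ or $\HH$.

\step1{$N\ge3$}
Suppose $N=2$. Then $\partial F_i\cap\HH$ is a single ray, because two consecutive rays enclose an angle smaller than $\pi$, whose tip could be cut off. So $F_i$ is a sector, and Young's law says that its opening $\theta_i$ satisfies $\cos\theta_i=\beta_i$. The inclusion $F_2\subset F_1$ forces $\theta_2\le\theta_1$, which contradicts $\beta_2<\beta_1$.

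\step2{$Z=\{0\}$}
A blow-up at a nonzero point of $Z\cap\partial\HH$ would give, by (C1) and (C2), a counterexample in dimension $N-1$. Hence $Z\cap\partial\HH=\{0\}$.

Now $Z\cap\HH=\partial F_1\cap\partial F_2\cap\HH$, and by (C3) this set is relatively open in $\partial F_1\cap\HH$. It is also closed in $\R^N\setminus\{0\}$. Therefore it is a cone $\mathcal C$ which is stationary in $\R^N\setminus\{0\}$. The first variation along $\eta(|x|)e_N$, with $\eta\in C_c^\infty(]0,\infty[)$, reads
\[
\int_0^\infty\eta'(r)r^{N-2}dr\int_{\mathcal C\cap S^{N-1}}x_N\,d\mathcal H^{N-2}=0\,.
\]
Since $N\ge3$, the first factor can be made nonzero, so
\begin{equation}\label{cone}
\int_{\mathcal C\cap S^{N-1}}x_N\,d\mathcal H^{N-2}=0\,.
\end{equation}
As $x_N>0$ on $\mathcal C$, we conclude that $\mathcal C=\emptyset$.

\step3{$F_2$ or $\HH\setminus F_1$ has null trace}
Let $h\in\partial\HH$. The closed cones $\spt F_2$ and $\spt(\HH\setminus F_1)$ meet only at $0$, so $(F_2+h)\setminus F_1$ is bounded. We may thus compare $F_2+h$ with $(F_2+h)\cap F_1$, and $F_1$ with $(F_2+h)\cup F_1$. Adding both inequalities and using the submodularity of perimeter,
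\[
(\beta_1-\beta_2)\,\h\big((\tr F_2+h)\setminus\tr F_1\big)\le0\,.
\]
Integration in $h$ proves the claim.

\step4{Conclusion}
Let $F$ be the set given by Step 3 and $\beta$ its coefficient. If $G\subset\R^N$ and $G\triangle F\Subset B$, then
\[
\Per(F;B)=\mathcal A_\beta(F;B)\le\mathcal A_\beta(G\cap\HH;B)\le\Per(G\cap\HH;B)\le\Per(G;B)\,.
\]
So $\partial F$ is a stationary cone in $\R^N$, contained in $\overline\HH$. It satisfies \eqref{cone}, whence $F$ is $\emptyset$ or $\HH$. This is a contradiction.
\end{pf}

\subsection{The semigroup on continuous functions}

\begin{Proposition}\label{feller}
If $\pO$ is of class $C^1$, then $J_\tau$ maps $C(\pO)$ into itself.
\end{Proposition}

\begin{pf}
Let $f\in C(\pO)$ and let $\omega$, $u$ be as in Lemma \ref{res}. It is enough to show that the essential lower and upper limits of $\omega$ agree at every $x_0\in\pO$. Both lie in $[f(x_0)-\tau,f(x_0)+\tau]$. If they differ, pick two levels $s_1<s_2$ strictly between them for which Lemma \ref{res}$(iii)$ holds. Then
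\[
\beta_i=\frac{f(x_0)-s_i}\tau\quad\hbox{satisfy}\quad-1<\beta_2<\beta_1<1\,.
\]
By Lemma \ref{res}$(ii)$, near $x_0$ we have $\omega>s_i$ if and only if $u>s_i$. So $E_{s_2}$ and $\Omega\setminus E_{s_1}$ have traces of positive measure, and hence positive volume, in every ball $B_r=B_r(x_0)$.

\step1{Density estimates}
Let $E$ be one of these two sets, $s$ its level, $G=E\cap B_r$ and $m(r)=|G|$. Choose $a>0$ such that $|f-s|\le(1-a)\tau$ near $x_0$. Since $\nu$ is continuous, the divergence theorem for the constant field $\nu(x_0)$ gives $\h(\tr G)\le(1+a)\Per(G;\Omega)$ for small $r$. Comparing $E$ with $E\setminus B_r$, for almost every small $r$ we get
\[
\Per(G;\Omega)\le2m'(r)+\lambda|s|m(r)+(1-a^2)\Per(G;\Omega)\,.
\]
Thus $\Per(G;\R^N)\le C(m'+m)$. The isoperimetric inequality and an integration yield $m(r)\ge cr^N$ for small $r$. The same comparison gives $\Per(E;\Omega\cap B_r)\le Cr^{N-1}$.

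\step2{Blow-up}
Choose coordinates in which $x_0=0$ and, locally, $\Omega=\{x_N>\gamma(x')\}$ with $\nabla\gamma(0)=0$. Put $\Psi(x)=(x',x_N-\gamma(x'))$ and $F_i^r=r^{-1}\Psi(E_{s_i})$. By Step 1 these sets have locally bounded perimeters, so along a sequence $r\to0$ they converge in $L^1_{loc}$ to sets $F_2\subset F_1\subset\HH$. Also by Step 1, $0\in\spt F_2\cap\spt(\HH\setminus F_1)$.

Since $f$ and $D\Psi$ are continuous and $D\Psi(0)=I$, whenever $G\triangle F_i^r\Subset B_R$ we have
\[
\mathcal A_{\beta_i}(F_i^r;B_R)\le\mathcal A_{\beta_i}(G;B_R)+o(1)\big(1+\Per(G;B_R\cap\HH)\big)\,,
\]
with $o(1)$ independent of $G$. Given a competitor for $F_i$, glue it to $F_i^r$ along a large sphere on which the traces of $F_i^r$ converge to those of $F_i$. The functional $\mathcal A_\beta$ is lower semicontinuous: for $\beta\le0$ it equals $(1-|\beta|)\Per(\cdot\,;B\cap\HH)+|\beta|\Per(\cdot\,;B)$, and for $\beta>0$ one passes to complements. Letting $r\to0$, we find that $F_i$ is a $\beta_i$-minimizer. This contradicts Proposition \ref{sep}.
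\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
By Lemma \ref{res}$(i)$ and Proposition \ref{feller}, the part of $\partial\Phi$ in $C(\pO)$ is $m$-accretive. Its domain is dense because $\|J_\tau f-f\|_\infty\le\tau$. So there is a mild solution in $C([0,+\infty[\,;C(\pO))$. It is also a mild solution in $L^2(\pO)$, and hence it equals $\omega$.
\end{pf}

\begin{Remark}\label{corner}\rm
Let $\lambda=0$, $g=0$, $0<b<1$ and $\Omega=B_1(be_1)\cup B_1(-be_1)$. The Lipschitz constant of the corner of this domain tends to $0$ with $b$. On $\pO$ we have $\nu_1=x_1-b\sg x_1$. Therefore
\[
u=\omega=(1-t)x_1+bt\sg x_1\,,\qquad\z=e_1\qquad(0\le t\le1)
\]
solve \eqref{P}. A linear datum thus develops a jump at once, and both Theorem \ref{T1} and \eqref{sing} fail.
\end{Remark}

\subsection{The boundary condition in the classical sense}

\begin{Corollary}\label{attain}
In Theorem \ref{T1}, assume that $\pO$ is $C^2$ and that the sum of its principal curvatures is everywhere larger than $\lambda M(t)$. Then $u(t,x)$ has essential limit $\omega(t,x_0)$ as $x\to x_0$, for every $x_0\in\pO$.
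\end{Corollary}

\begin{pf}
We adapt the barrier argument of \cite{SWZ} and omit $t$. Take $s>\omega(x_0)$ close to $\omega(x_0)$. Let $\zeta\ge0$ be smooth, positive at $x_0$, and such that $\omega<s$ on $\pO\cap\spt\zeta$. Put $\psi=\e\zeta-\operatorname{dist}(\cdot,\pO)$. For small $\e$, the field $Y=\nabla\psi/|\nabla\psi|$ satisfies $\Div Y>\lambda|s|$ on $\{\psi>0\}$.

Set $w=(u-s)^+$ and $\vartheta=\min\{\psi^+,1\}$. Then
\begin{align*}
0\le\mathcal E(u-\vartheta w,\omega)-\mathcal E(u,\omega)
&\le-\int_\Omega\vartheta|Dw|+\int_\Omega w|\nabla\vartheta|-\int_\pO\vartheta w+\lambda|s|\int_\Omega\vartheta w\\
&\le\int_\Omega(\lambda|s|-\Div Y)\,\vartheta w\,,
\end{align*}
by the divergence theorem for $\vartheta wY$. Hence $u\le s$ near $x_0$. The lower bound is symmetric.
\end{pf}

\section{Estimates on the tangential derivative}

In this section $\pO$ is smooth. We fix $\tau>0$ and $f\in C^\infty(\pO)$ with $\|f\|_\infty\le M$.

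\subsection{Approximating problems}
Let $\beta_\e$ be smooth, odd and positive on $]0,\infty[$, with $0\le\beta_\e'\le1$, $|\beta_\e|\le1-\e$ and $|\beta_\e-T_1|\le2\e$. Put $\mu=\lambda+\e$ and consider
\begin{equation}\label{cap}
\Div\z=\mu u\ \hbox{ in }\Omega\,,\qquad\z\cdot\nu=\beta_\e\Big(\frac{f-u}\tau\Big)\ \hbox{ on }\pO\,,
\end{equation}
where $W=\sqrt{\e^2+|\nabla u|^2}$ and $\z=\nabla u/W$. For $u/\e$ this is a capillary problem with positive gravity, whose contact angle is monotone in the height and bounded away from $0$ and $\pi$. It has a solution $u\in C^\infty(\overline\Omega)$ by the classical theory \cite{Ge,Ko}. The maximum principle gives $|u|\le M$, and testing with $u$ gives
\begin{equation}\label{energy}
\int_\Omega W\le\e|\Omega|+\int_\Omega\z\cdot\nabla u\le\e|\Omega|+M\h(\pO)\,.
\end{equation}
We define $v_\e=\z\cdot\nu$ and $\omega_\e=f-\tau v_\e$.

\begin{Lemma}\label{conv}
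$\omega_\e\to J_\tau f$ in $L^2(\pO)$ as $\e\to0$.
\end{Lemma}

\begin{pf}
Let $\omega=J_\tau f$ and $r=(f-u)/\tau$, so that $\omega_\e-u=\tau(r-\beta_\e(r))$. From $|r-T_1(r)|=T_1(r)(r-T_1(r))$ we get $|\omega_\e-u|=v_\e(\omega_\e-u)+O(\e)$. Together with \eqref{energy} and Green's formula, this gives
\[
\Phi(\omega_\e)\le\mathcal E(u,\omega_\e)\le\int_\pO v_\e\omega_\e-\frac\lambda2\int_\Omega u^2+O(\e)\,.
\]
The proof of \eqref{dual}, applied to a bounded minimizer for $\omega$, gives
\[
\Phi(\omega)\ge\int_\pO v_\e\omega-\frac\lambda2\int_\Omega u^2-O(\e)\,.
\]
Finally, $\Phi(\omega_\e)-\Phi(\omega)\ge\frac1\tau\int_\pO(f-\omega)(\omega_\e-\omega)$. These three inequalities imply $\|\omega_\e-\omega\|_2^2=O(\e)$.
\end{pf}

\subsection{The main estimate}
Let $\varrho\ge0$ be a smooth function on $\overline\Omega$ which equals the distance to $\pO$ in a collar, and let $\chi$ be a smooth cut-off function, supported in that collar and equal to $1$ near $\pO$. In the collar, set
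\[
m=-\nabla\varrho\,,\qquad S=Dm\,,\qquad c=\z\cdot m\,,\qquad P=\sqrt{1-c^2}>0\,.
\]
Note that $S$ is symmetric, $Sm=0$, and $m=\nu$ on $\pO$. With $K=\max_\pO\|S\|$, define
\[
\phi=\chi^2P+K\varrho\,,\qquad Q=\phi W\,,\qquad B=\frac{I-\z\otimes\z}W\,.
\]
On $\pO$ we have $Q=\sqrt{\e^2+|q|^2}$, where $q=\nabla u-(m\cdot\nabla u)m$ is the tangential gradient of $u$.

\begin{Proposition}\label{bern}
There is $C_0$, depending only on $\Omega$ and on an upper bound for $\lambda M$, such that for small $\e$
\begin{align}
\Div(B\nabla Q)&\ge\lambda Q-C_0&&\hbox{in }\Omega\,,\label{int}\\
B\nabla Q\cdot\nu&\le\frac{\beta_\e'}\tau\,\frac{q\cdot(\nabla f-q)}Q&&\hbox{on }\pO\,,\label{bdy}
\end{align}
where $\beta_\e'$ is evaluated at $(f-u)/\tau$.
\end{Proposition}

\begin{pf}
Let $\Sigma\subset\R^{N+1}$ be the graph of $u/\e$, with unit normal $\n=(\nabla u,-\e)/W$, shape operator $A=\nabla_\Sigma\n$ and mean curvature $H=\mu u=\mu\e x_{N+1}$. For small $\e$ we have $|H|\le\lambda M+1$ and $|\nabla_\Sigma H|\le1$. Functions of $x$ are extended independently of $x_{N+1}$, so $c=\n\cdot m$. The Jacobi operator $L=\Delta_\Sigma+|A|^2$ satisfies $L\n=\nabla_\Sigma H$. All constants below depend only on $\Omega$ and on the bound for $\lambda M$.

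\step1{An inequality for $P$}
Write $m=c\,\n+Pe$, with $e$ a unit tangent vector to $\Sigma$. Let $S^T$ be the restriction to $T\Sigma$ of the bilinear form $S$, and put $\tilde A=A-cS^T$. Since $Sm=0$ and $\n-cm=P(P\n-ce)$, we have $|S\n|\le CP$ and
\[
\nabla_\Sigma c=PAe+(S\n)^T=P\big(\tilde Ae+O(P^2)\big)\,.
\]
The vector $\Delta_\Sigma m$ is bounded, and $|m|=1$ gives $m\cdot\Delta_\Sigma m=-|\nabla_\Sigma m|^2=-|S^T|^2+O(P^2)$. Hence $\n\cdot\Delta_\Sigma m=-c|S^T|^2+O(P)$. Also $m\cdot\nabla_\Sigma H=O(P)$. Therefore
\[
-c\,\Delta_\Sigma c=c^2|A|^2-2c\,A:S^T+c^2|S^T|^2+O(P)=|\tilde A|^2-P^2|A|^2+O(P)\,.
\]
From $P^2=1-c^2$ we get $P\Delta_\Sigma P=-c\,\Delta_\Sigma c-P^{-2}|\nabla_\Sigma c|^2$, and so
\[
P\,LP=G+O\big(P+P^2|\tilde A|\big)\,,\qquad G=|\tilde A|^2-|\tilde Ae|^2\ge0\,.
\]
In an orthonormal basis starting with $e$, the quantity $\sqrt G$ bounds every entry of $\tilde A$ except the first diagonal one. That entry is controlled by the others because the trace of $\tilde A$ is bounded. Thus $|\tilde A|\le C(1+\sqrt G)$. By Young's inequality and $P\le1$,
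\begin{equation}\label{LP}
LP\ge\frac G2-C\,,\qquad|\nabla_\Sigma P|\le C(1+\sqrt G)\,.
\end{equation}

\step2{Proof of \eqref{int}}
By \eqref{LP}, $L(\chi^2P)\ge\frac12\chi^2G-C|\chi|\sqrt G-C\ge-C$. Moreover, $L\varrho\ge\Delta_\Sigma\varrho\ge-C$. Hence $L\phi\ge-C$.

The function $\xi=\e/W=-\n\cdot e_{N+1}$ satisfies $L\xi=-\mu\e(1-\xi^2)$. In the coordinates $x$, the inverse metric of $\Sigma$ is $I-\z\otimes\z$ and its volume element is $1/\xi$. Therefore
\[
\xi\Div(B\nabla Q)=\Div_\Sigma\big(\xi^2\nabla_\Sigma(\phi/\xi)\big)=\xi L\phi-\phi L\xi\,,
\]
that is, $\Div(B\nabla Q)=L\phi+\mu Q(1-\xi^2)$. Since $Q\xi^2\le\e\phi$, we obtain \eqref{int}.

\step3{Proof of \eqref{bdy}}
Near $\pO$ we have $Q=Q_0+K\varrho W$, where $Q_0^2=W^2-(m\cdot\nabla u)^2$. Differentiating,
\[
Q_0\nabla Q_0=D^2u\,q-cW\,Sq\,.
\]
Now use $B\,D^2u\,q=\partial_q\z$, $m\cdot\partial_q\z=\partial_qc-\z\cdot Sq$ and $Bm=(m-c\z)/W$ to get
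\[
Q_0\,B\nabla Q_0\cdot m=\partial_qc-(1-c^2)\,\z\cdot Sq=\partial_qc-P^2\,\frac{q\cdot Sq}W\,.
\]
On $\pO$, the last term is at most $KP^2Q_0$ in absolute value, while $B\nabla(K\varrho W)\cdot\nu=-KP^2$. Thus $B\nabla Q\cdot\nu\le\partial_qc/Q$. Differentiating the boundary condition in \eqref{cap} along $q$ gives \eqref{bdy}.
\end{pf}

\begin{Corollary}\label{master}
Let $j\in C^2([0,\infty[)$ be convex and nondecreasing, and let $\zeta\in C^\infty(\overline\Omega)$. Assume that $j''>0$, or that $\zeta=1$ and the last term below is omitted. Then
\begin{multline*}
\int_\pO\zeta^2j(|\nabla\omega_\e|)\le\int_\pO\zeta^2j\big(\sqrt{\e^2+|\nabla f|^2}\,\big)\\
+\tau\int_\Omega\Big[\zeta^2j'(Q)(C_0-\lambda Q)+\frac{j'(Q)^2}{j''(Q)}\,\frac{|\nabla\zeta|^2}W\Big]\,.
\end{multline*}
\end{Corollary}

\begin{pf}
Multiply \eqref{int} by $\zeta^2j'(Q)$ and integrate by parts. Young's inequality and $0\le B\le I/W$ show that the integral over $\Omega$ in the statement is at least $-\int_\pO\zeta^2j'(Q)B\nabla Q\cdot\nu$.

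The function $\mathcal J(p)=j(\sqrt{\e^2+|p|^2})$ is convex, and $\nabla\omega_\e=(1-\beta_\e')\nabla f+\beta_\e'q$ is a convex combination. So \eqref{bdy} yields
\[
\tau j'(Q)B\nabla Q\cdot\nu\le\beta_\e'\,D\mathcal J(q)\cdot(\nabla f-q)\le\beta_\e'\big(\mathcal J(\nabla f)-\mathcal J(q)\big)\le\mathcal J(\nabla f)-\mathcal J(\nabla\omega_\e)\,.
\]
It remains to note that $\mathcal J(p)\ge j(|p|)$.
\end{pf}

\subsection{Passing to the evolution problem}

\begin{pf}[Proof of Theorem \ref{T2}]
We apply Corollary \ref{master} with three choices of $j$ and let $\e\to0$, using Lemma \ref{conv} and lower semicontinuity. By smooth approximation and the continuity of $J_\tau$ in $L^2(\pO)$, the resulting inequalities hold for every $f$ with $\|f\|_\infty\le M=M(t)$ and finite right-hand side. By Lemma \ref{res}$(i)$, this bound on the sup norm holds at every step of \eqref{euler}.

\step1{Total variation}
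The choice $\zeta=1$, $j(s)=s$ gives $|DJ_\tau f|(\pO)\le|Df|(\pO)+C_0|\Omega|\tau$. Iteration in \eqref{euler} proves the first inequality in $(i)$.

\step2{Singular part}
Take $j=j_k$, for which $j'(s)\le s/k$ and $j'(s)^2/j''(s)=s^2/k$. Since $Q\le CW$, estimate \eqref{energy} gives
\[
V_k(J_\tau f)\le V_k(f)+\frac{C'\tau}k\,,
\]
where $C'$ may depend on $\zeta$ and $M$, but not on $k$ or $\tau$. Put $k_i=k(1+i\tau)$. By \eqref{subadd} and Jensen's inequality,
\[
V_{k_i}(\omega^i)\le V_{k_{i-1}}(\omega^{i-1})+\int_{(i-1)\tau}^{i\tau}V_k(g(s))\,ds+\frac{C'\tau}k\,.
\]
Summing and letting $n\to\infty$,
\[
\int_\pO\zeta^2d|D^s\omega(t)|\le V_{k(1+t)}(\omega(t))\le V_k(\omega_0)+\int_0^tV_k(g(s))\,ds+\frac{C't}k\,.
\]
Now let $k\to\infty$. Since $\zeta$ is arbitrary, \eqref{sing} follows.

\step3{Sobolev and Lipschitz bounds}
Let $\lambda>0$ and $k=C_0/\lambda$. If $\zeta=1$ and $j$ vanishes on $[0,k]$, the integral over $\Omega$ in Corollary \ref{master} is nonpositive. Approximating $((s-k)^+)^m$ from below by such functions, we find that $J_\tau$ does not increase $\|(|\nabla f|-k)^+\|_m$ for $1<m<\infty$. Letting $m\to\infty$, the same holds for $m=\infty$. Adding $\tau g^i$ increases this quantity by at most $\tau\|\nabla g^i\|_m$. So \eqref{euler} gives $(ii)$, after enlarging $C$ so that $C\ge C_0$ if necessary; any larger $k$ works equally well.
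\end{pf}

\section{Long term behaviour}

Now $\Omega$ is the unit disc, $\lambda=0$ and $g=0$. We identify $\pO$ with $\R/2\pi\mathbb Z$. An arc of length $\sigma$ has a chord of length $d(\sigma)=2\sin(\sigma/2)$. Call $\xi\in L^\infty(\pO)$ \emph{admissible} if
\[
\int_\pO\xi=0\qquad\hbox{and}\qquad\int_I\xi\le d(|I|)\quad\hbox{for every arc }I\,.
\]
The next criterion uses the rotation of gradients familiar from the planar least gradient problem (see \cite{DS}).

\begin{Lemma}\label{crit}
Let $\xi$ be admissible. Let $a$ be a step function whose nontrivial superlevel sets are arcs $I$ with $\int_I\xi=d(|I|)$. If $\omega\in L^2(\pO)$ and $\xi\in\sg(\omega-a)$, then $\xi\in\partial\Phi(\omega)$.
\end{Lemma}

\begin{pf}
A primitive of $\xi$ is $1$-Lipschitz for the Euclidean distance, so it has a $1$-Lipschitz extension $\psi$ to the disc. By \eqref{dual} with $\z=(\partial_2\psi,-\partial_1\psi)$, we have $\Phi(\omega')\ge\int_\pO\xi\omega'$ for all $\omega'$. Let $u$ be the function whose superlevel sets are the convex hulls of those of $a$. By the coarea formula, $\int_\Omega|Du|=\int_\pO\xi a$. Hence $\Phi(\omega)\le\mathcal E(u,\omega)=\int_\pO\xi\omega$.
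\end{pf}

Since $d$ depends only on the length of the arc, there is a continuum of profiles with the same energy. To move along it we keep $\omega$ detached from $a$ on small sets. These act as an external force, which changes when their points reach $a$. The total force available is finite, but moving between two fixed profiles costs arbitrarily little if it is done slowly.

\subsection{A hierarchy of cells}
Split the circle into the top arc $U=\,]-\frac\pi4,\frac\pi4[$, the bottom arc $V=U+\pi$, and the two sides $X=[\frac\pi4,\frac{3\pi}4]$ and $Y=-X$. The words \emph{first}, \emph{last} and \emph{nondecreasing} refer to the orientation of each side from $U$ towards $V$.

Divide each side into $n_k$ \emph{cells of generation $k$}, of length $\delta_k=\pi/(2n_k)$, where
\[
n_{k+1}=n_k/\rho_k\,,\qquad\rho_k=2^{-k-7}\qquad(k\ge0)\,,
\]
and $n_0$ is a large integer. Below, $C$ denotes absolute constants, independent of $n_0$. Note that
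\begin{equation}\label{scales}
\delta_{k-1}\le256\,\delta_0\rho_k\quad(k\ge1)\,,\qquad\kappa_k:=\prod_{j>k}(1-2\rho_j)\ge0.98\,,\qquad\kappa_k\uparrow1\,.
\end{equation}
For $k\ge1$, let $C_k^-$ (resp.\ $C_k^+$) be the union, over all cells of generation $k$, of their first (resp.\ last) subcell of generation $k+1$. Set
\[
G_k=(X\cup Y)\setminus\bigcup_{j>k}(C_j^-\cup C_j^+)\quad(k\ge0)\,,\qquad R_k^\pm=C_k^\pm\cap G_k\quad(k\ge1)\,.
\]
The set $G_k$ has density $\kappa_k$ in each cell of generation $k+1$, and $R_k^\pm$ has density $\rho_k\kappa_k$ in each cell of generation $k$. Up to a null set, $X\cup Y$ is the disjoint union of $G_k$ and the sets $R_j^\pm$ with $j>k$.

A \emph{ranking} $r$ of generation $k$ is a numbering $1,\dots,2n_k$ of its cells which is increasing along each side. Let $\gamma_k^r$ be the function equal to $2\sqrt2/\pi$ on $U$, to $-2\sqrt2/\pi$ on $V$, and to
\[
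\gamma_{k,m}=\frac{d(\frac\pi2+m\delta_k)-d(\frac\pi2+(m-1)\delta_k)}{\delta_k}
\]
on the cell of rank $m$. These values are the slopes of a piecewise affine interpolant of the concave function $d$. Consequently $\gamma_k^r$ has mean zero and
\begin{equation}\label{major}
\int_E\gamma_k^r\le d(|E|)\qquad\hbox{for every measurable }E\subset\pO\,.
\end{equation}
Equality holds when $E$ is the arc formed by $U$ and the cells of rank at most $m$, for any $0\le m\le2n_k$. We write $\gamma_k^X$ (resp.\ $\gamma_k^Y$) when the cells of $X$ (resp.\ $Y$) come first.

\begin{Lemma}\label{adm}
Let $n_0$ be large, $k\ge1$, and let $r$ be a ranking of generation $k$. Suppose that $\xi:\pO\to[-1,1]$ satisfies:
\begin{itemize}
\item[$(i)$] $\xi=\gamma_k^r$ on $U\cup V$, and both functions have the same mean on each cell of generation $k$;
\item[$(ii)$] $\xi=\pm1$ on $R_j^\pm$ for every $j>k$;
\item[$(iii)$] in each cell of generation $k$, the restriction of $\xi$ to $G_k$ is nondecreasing.
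\end{itemize}
Then $\xi$ is admissible.
\end{Lemma}

\begin{pf}
Let $\gamma=\gamma_k^r$ and let $F$ be the counterclockwise primitive of $\xi-\gamma$ which vanishes on $U$. It vanishes on $V$ and at the endpoints of the cells of generation $k$, and $|F|\le2\delta_k$.

\step1{$F\le0$ on $X$ and $F\ge0$ on $Y$}
By $(ii)$ and induction, $(iii)$ holds for every generation $l\ge k$. Indeed, passing from $G_l$ to $G_{l+1}$ adds the value $-1$ at the beginning and the value $1$ at the end of each cell of generation $l+1$. On such a cell, the mean of $\xi$ is $\kappa_l$ times its mean over the part in $G_l$. So these means are nondecreasing inside each cell of generation $l$.

Consider the primitive of $\xi$ along a side, starting from $U$. By the above, its piecewise affine interpolant of generation $l+1$ is convex on each cell of generation $l$, and so lies below the interpolant of generation $l$. Letting $l\to\infty$, the primitive lies below its interpolant of generation $k$. This is the claim.

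\step2{Short arcs}
Let $I$ be an arc in one side with $|I|\le26\delta_k$, and let $j>k$ be the least index with $2\delta_j\le|I|$. Then $|I|\le26\delta_{j-1}\le C\delta_0\rho_j$. Full cells of generation $j$ cover at least a third of $I$, so $|I\cap R_j^\pm|\ge\rho_j|I|/4$. For small $\delta_0$ it follows that
\[
\Big|\int_I\xi\Big|\le|I|\,(1-\rho_j/2)\le|I|-|I|^3\,.
\]
The last bound also holds for short arcs in $U$ or $V$. An arbitrary arc with $|I|\le26\delta_k$ meets at most two of the four quarters, whence $|\int_I\xi|\le|I|-|I|^3/4\le d(|I|)$. This settles these arcs and their complements.

\step3{The remaining arcs}
For them $d(|I|)\ge16\delta_k$. Let $I$ run counterclockwise from $y$ to $x$, so that
\[
\int_I\xi=\int_I\gamma+F(x)-F(y)\,.
\]
If $x\notin Y$ and $y\notin X$, we conclude by Step 1 and \eqref{major}.

Otherwise $I$ is disjoint from $U$ or contains $V$. In the first case apply \eqref{major} to $I\cup U$ and put $\sigma=|I|$. In the second apply it to $I\setminus V$ and put $\sigma=2\pi-|I|$. Both cases give
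\[
\int_I\gamma\le d\Big(\sigma+\frac\pi2\Big)-d\Big(\frac\pi2\Big)\le\frac{\sqrt2}2\,d(\sigma)\le\frac34\,d(|I|)\,.
\]
Since $F(x)-F(y)\le4\delta_k\le d(|I|)/4$, the proof is complete.
\end{pf}

\subsection{An oscillating solution}

\begin{pf}[Proof of Theorem \ref{T3}]
Put $t_1=0$, $\ell_1=1$ and
\[
\ell_{k+1}=4^{-n_k}\ell_k\,,\qquad t_{k+1}=t_k+\kappa_k(\ell_k-\ell_{k+1})\,,\qquad T=\lim_{k\to\infty}t_k\,.
\]
Then $\kappa_k\ell_k\le T-t_k\le\ell_k$. We first construct on $X\cup Y$ a function $a(t)$ with $a(t_k)=\ell_k\gamma_{k-1}^X$ for odd $k$ and $a(t_k)=\ell_k\gamma_{k-1}^Y$ for even $k$. We describe the stage $[t_k,t_{k+1}]$ for odd $k$; for even $k$ the sides are exchanged. Write $n=n_k$.

\step1{Exchanging the ranks}
For $0\le i\le2n-1$, let $r_i$ be the ranking in which the $l'$-th cell of $Y$ precedes the $l$-th cell of $X$ exactly when $l'-l\le i-n$. In $r_0$ the side $X$ comes first, and in $r_{2n-1}$ the side $Y$ does. One passes from $r_{i-1}$ to $r_i$ by transposing disjoint pairs of consecutive ranks. Each cell moves one rank, always in the same direction, during $n$ consecutive steps, and is otherwise at rest.

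On $X\cup Y$ define $y_i=\gamma_k^{r_i}/\kappa_k$ and
\[
v_0=\gamma_{k-1}^X/\kappa_k\,,\qquad v_i=\tfrac12(y_{i-1}+y_i)\quad(1\le i\le2n-1)\,,\qquad v_{2n}=y_{2n-1}\,.
\]
Both $v_i$ and $v_{i+1}$ arise from $y_i$ by averaging over blocks of consecutive ranks. So both are nonincreasing along $r_i$.

Split the stage into consecutive intervals $I_i$ of length $2^{-i-1}\kappa_k\ell_k$, for $0\le i\le2n-1$. On $I_i$ let $a$ pass affinely from $2^{-i}\kappa_k\ell_kv_i$ to $2^{-i-1}\kappa_k\ell_kv_{i+1}$. Then $a$ has the required values at $t_k$ and $t_{k+1}$. On $I_i$ it is nonincreasing along $r_i$, and
\[
-a_t=\sigma_i:=2v_i-v_{i+1}\,.
\]

\step2{The required force is small}
Fix a cell of generation $k$ and put $f_i=y_i-\sigma_i$. For $i=0$ and $i=2n-1$ we have $|f_i|\le C\delta_{k-1}$. For the other indices,
\[
f_i=(y_i-y_{i-1})+\tfrac12(y_{i+1}-y_i)\,.
\]
The first differences of $m\mapsto\gamma_{k,m}$ are $O(\delta_k)$ and its second differences are $O(\delta_k^2)$. Set $f_{2n}=0$ and $\sigma_{2n}=\sigma_{2n-1}$. The description of the motion of a cell in Step 1 then gives
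\begin{equation}\label{var}
\sum_i|f_i-f_{i+1}|\le C\delta_{k-1}\,,\qquad\sum_i|\sigma_i-\sigma_{i+1}|\le C\,.
\end{equation}
Since $|y_i|\le0.73$, we also have $|\sigma_i|\le4/5$ if $n_0$ is large.

\step3{Realizing the force}
We claim that there are nonincreasing sequences $p_i,q_i\in[0,\rho_k]$ such that
\begin{equation}\label{pq}
(1-\sigma_i)p_i-(1+\sigma_i)q_i=f_i\,.
\end{equation}
Start from $p_{2n}=q_{2n}=0$ and proceed backwards. The pair $(p_{i+1},q_{i+1})$ misses equation \eqref{pq} for the index $i$ by the amount
\[
f_i-f_{i+1}+(\sigma_i-\sigma_{i+1})(p_{i+1}+q_{i+1})\,.
\]
We correct this by increasing $p$ if the amount is positive, and $q$ if it is negative. As $1\pm\sigma_i\ge1/5$,
\[
p_i+q_i\le\big(1+5|\sigma_i-\sigma_{i+1}|\big)(p_{i+1}+q_{i+1})+5|f_i-f_{i+1}|\,.
\]
By \eqref{var} and \eqref{scales}, $p_0+q_0\le C\delta_{k-1}\le\rho_k$ for large $n_0$. The claim is proved.

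For $t\in I_i$ define $\xi(t)$ as follows. On $U\cup V$ it equals $\gamma_k^{r_i}$, and on $R_j^\pm$ with $j>k$ it equals $\pm1$. On the part of $G_k$ lying in a given cell, it equals $-1$ on the first fraction $q_i$, $1$ on the last fraction $p_i$, and $\sigma_i$ on the rest. These two fractions are contained in $R_k^-$ and $R_k^+$, respectively. By \eqref{pq}, the mean of $\xi(t)$ on the cell is
\[
\kappa_k\big(p_i-q_i+(1-p_i-q_i)\sigma_i\big)=\kappa_ky_i=\gamma_k^{r_i}\,.
\]
So Lemma \ref{adm} shows that $\xi(t)$ is admissible.

\step4{The solution}
On $U$ and $V$ put $a(t)=\pm\frac{2\sqrt2}\pi(T-t)$, respectively. On the sides, $a(t)\to0$ as $t\to T$ and $|a_t|\le\frac45$, so $|a(t)|\le\frac45(T-t)<\frac{2\sqrt2}\pi(T-t)$. Hence, for $t\in I_i$, the nontrivial superlevel sets of $a(t)$ are arcs on which equality holds in \eqref{major}. On these arcs $\xi(t)$ and $\gamma_k^{r_i}$ have the same integral.

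Define
\[
\omega(t)=\int_t^T\xi(s)\,ds\quad(0\le t\le T)\,,\qquad\omega(t)=0\quad(t\ge T)\,.
\]
On $U\cup V\cup G_0$ we always have $\xi=-a_t$, and so $\omega=a$. Since $p_i$ and $q_i$ are nonincreasing, each point of $R_k^\pm$ has a time $t_*\in[t_k,t_{k+1}]$ such that $\xi=\pm1$ before $t_*$ and $\xi=-a_t$ after it. There $\omega=a$ for $t\ge t_*$, and $\pm(\omega-a)>0$ for $t<t_*$ because $|a_t|<1$.

Thus $\xi(t)\in\sg(\omega(t)-a(t))$. By Lemma \ref{crit}, $-\omega_t(t)=\xi(t)\in\partial\Phi(\omega(t))$ for almost every $t<T$. So $\omega$ is a strong solution, hence the mild solution, with datum $\omega(0)$. Moreover, $|\omega(t)|\le T-t$.

\step5{The two profiles}
At time $t_k$ we have $\omega=a$ outside a set of measure $\pi(1-\kappa_{k-1})$, which tends to $0$. Also $(T-t_k)/\ell_k\to1$. Therefore $\omega(t_k)/(T-t_k)$ converges in $L^2(\pO)$ to $\lim_k\gamma_k^X$ along odd $k$, and to $\lim_k\gamma_k^Y$ along even $k$. At $\theta\in X$ these limits equal $\cos(\frac\theta2+\frac\pi8)$ and $\cos(\frac\theta2+\frac{3\pi}8)$, respectively. The first is positive and the second is negative in the interior of $X$.
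\end{pf}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ACDM} F. Andreu, V. Caselles, J.I. D\'iaz and J.M. Maz\'on, Some qualitative properties for the total variation flow, \emph{J. Funct. Anal.} 188 (2002).

\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983).

\bibitem{Ba} V. Barbu, \emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces}, Springer, 2010.

\bibitem{BF} M. Bonforte and A. Figalli, Total variation flow and sign fast diffusion in one dimension, \emph{J. Differential Equations} 252 (2012).

\bibitem{BB} L. Bungert and M. Burger, Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type, \emph{J. Evol. Equ.} 20 (2020).

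\bibitem{BBCN} L. Bungert, M. Burger, A. Chambolle and M. Novaga, Nonlinear spectral decompositions by gradient flows of one-homogeneous functionals, \emph{Anal. PDE} 14 (2021).

\bibitem{CCN1} V. Caselles, A. Chambolle and M. Novaga, The discontinuity set of solutions of the TV denoising problem and some extensions, \emph{Multiscale Model. Simul.} 6 (2007).

\bibitem{CCN2} V. Caselles, A. Chambolle and M. Novaga, Regularity for solutions of the total variation denoising problem, \emph{Rev. Mat. Iberoam.} 27 (2011).

\bibitem{CEL} O. Chodosh, N. Edelen and C. Li, Improved regularity for minimizing capillary hypersurfaces, \emph{Ars Inven. Anal.} (2025), Paper No. 2.

\bibitem{DM} G. De Philippis and F. Maggi, Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law, \emph{Arch. Ration. Mech. Anal.} 216 (2015).

\bibitem{DS} S. Dweik and F. Santambrogio, $L^p$ bounds for boundary-to-boundary transport densities, and $W^{1,p}$ bounds for the BV least gradient problem in 2D, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

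\bibitem{Ge} C. Gerhardt, Global regularity of the solutions to the capillarity problem, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976).

\bibitem{Ha} D. Hauer, The $p$-Dirichlet-to-Neumann operator with applications to elliptic and parabolic problems, \emph{J. Differential Equations} 259 (2015).

\bibitem{HM} D. Hauer and J.M. Maz\'on, The Dirichlet-to-Neumann operator associated with the $1$-Laplacian and evolution problems, \emph{Calc. Var. Partial Differential Equations} 61 (2022).

\bibitem{KT} T. Kagaya and Y. Tonegawa, A fixed contact angle condition for varifolds, \emph{Hiroshima Math. J.} 47 (2017).

\bibitem{Ko} N. Korevaar, Maximum principle gradient estimates for the capillary problem, \emph{Comm. Partial Differential Equations} 13 (1988).

\bibitem{LR} M. {\L}asica and P. Rybka, Existence of $W^{1,1}$ solutions to a class of variational problems with linear growth on convex domains, \emph{Indiana Univ. Math. J.} 70 (2021).

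\bibitem{LS} M. Latorre and S. Segura de Le\'on, Elliptic $1$-Laplacian equations with dynamical boundary conditions, \emph{J. Math. Anal. Appl.} 464 (2018); arXiv:1801.03447.

\bibitem{MRS1} J.M. Maz\'on, J.D. Rossi and S. Segura de Le\'on, Functions of least gradient and $1$-harmonic functions, \emph{Indiana Univ. Math. J.} 63 (2014).

\bibitem{MRS2} J.M. Maz\'on, J.D. Rossi and S. Segura de Le\'on, The $1$-Laplacian elliptic equation with inhomogeneous Robin boundary conditions, \emph{Differential Integral Equations} 28 (2015).

\bibitem{Me} G. Mercier, Continuity results for TV-minimizers, \emph{Indiana Univ. Math. J.} 67 (2018).

\bibitem{Po} A. Porretta, On the regularity of the total variation minimizers, \emph{Commun. Contemp. Math.} 23 (2021).

\bibitem{Si} L. Simon, A strict maximum principle for area minimizing hypersurfaces, \emph{J. Differential Geom.} 26 (1987).

\bibitem{SS} L. Simon and J. Spruck, Existence and regularity of a capillary surface with prescribed contact angle, \emph{Arch. Rational Mech. Anal.} 61 (1976).

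\bibitem{ST} G. Spradlin and A. Tamasan, Not all traces on the circle come from functions of least gradient in the disk, \emph{Indiana Univ. Math. J.} 63 (2014).

\bibitem{SWZ} P. Sternberg, G. Williams and W.P. Ziemer, Existence, uniqueness, and regularity for functions of least gradient, \emph{J. Reine Angew. Math.} 430 (1992).

\end{thebibliography}

\end{document}
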